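\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amsmath, amssymb, amsthm, enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\title{Global Convergence of Wasserstein Gradient Flows of MMD Functionals with P\'olya Kernels and Comparison of Quantile Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

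\begin{document}
\maketitle

\begin{abstract}
We prove global convergence of Wasserstein gradient flows of the maximum mean discrepancy (MMD) on the real line for P\'olya kernels, that is, for $K(x,y)=k(|x-y|)$ with $k$ convex and nonincreasing.
This class contains the Laplace kernel, compactly supported kernels, the energy kernels $-|x-y|^q$ with $0<q\le1$, and the logarithmic and Riesz kernels.
Flows are understood as limits of the minimizing movement scheme.
We show that each step of this scheme preserves the order of quantile functions, and we compare the iterates with explicit barriers.
For compactly supported data, the Kolmogorov distance to the target is $O(t^{-1/7})$ for every P\'olya kernel, without any regularity or positivity assumption on the target.
For Lipschitz kernels and for power kernels, convergence holds for all initial and target measures with finite second moments and finite initial energy.
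For the Laplace kernel, the optimal rate for compactly supported data is $t^{-1/4}$, and the Wasserstein distance to the target can grow like $t^{1/8}$ at the same time.
Finally, we obtain an error bound for flows of $N$ particles which holds for all times.
\end{abstract}

\section{Introduction}
The Wasserstein gradient flow of an MMD functional $\F_\nu\coloneqq\mathrm{MMD}_K^2(\cdot,\nu)$ transports a probability measure towards a target $\nu$.
Such flows are used in generative modeling and as models for the training of wide neural networks, see, e.g., \cite{AKSG,HWAH,CCCF}.
Although $\nu$ is the only minimizer, $\F_\nu$ is in general not convex along geodesics.
It is therefore a basic question for which kernels the flow reaches its target from every initial measure.
Kernels that decay at infinity look particularly unfavorable.
Take the Laplace kernel $e^{-|x-y|}$ on the line and start far to the left of the target.
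The attraction is exponentially small, while the self-repulsion is of order one and pushes half of the mass in the wrong direction.
We will see that this flow converges nevertheless.
Its distribution function approaches that of the target at the exact rate $t^{-1/4}$, even though its Wasserstein distance to the target tends to infinity.

Global results are known for few kernels.
For smooth kernels, convergence was obtained in \cite{AKSG} under a condition that has to hold along the whole trajectory.
For the Coulomb kernel on compact spaces, it was proved in \cite{BV,CCCF}.
The paper \cite{CCCF} treats the kernels of $(-\Delta)^{-s}$, $s\ge1$, on the torus, with local results for $s>1$, and points out that the long-time behavior of MMD flows is open beyond special cases.
Uniform targets are studied in \cite{LR}, and jumps are added to the dynamics in \cite{DLRR}.
For the energy kernels $-|x-y|^q$ on $\R^d$, the theory of Rosenzweig, Slep\v cev and Wang \cite{RSW} covers the range $d+q>2$ and the case $d=q=1$, see also \cite{FHS}.
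It leaves out the exponents $0<q<1$ on the line.

In one dimension, quantile functions provide additional structure.
They were used for exponents $q\in[1,2]$ in \cite{DFHM} and for logarithmic and Riesz repulsion in \cite{CFP}.
For logarithmic repulsion in a nonconvex quartic potential, convergence was shown in \cite{DGM}.
Closest to our work is the paper of Duong, Stein, Beinert, Hertrich and Steidl \cite{DSBHS} on the distance kernel $-|x-y|$, which builds on \cite{HBGS}.
There, the flow becomes a Cauchy problem in $L_2(0,1)$ in which each quantile moves with a velocity given by the difference of two distribution functions.
Properties of the flow are derived from the monotonicity of a single implicit Euler step.

In this paper, we use this idea to settle the convergence problem on the line for the kernels $k(|x-y|)$ with convex, nonincreasing $k$.
For these kernels, the quantiles are coupled, the functional is in general not convex, and the flow may leave the convex hull of the data.
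However, the velocity is still obtained from the difference of the two distribution functions, now through an operator that satisfies the maximum principle.
We show that the implicit Euler step inherits a comparison principle, however rough the target is, and we construct barriers that do not depend on the fine structure of the target.
This gives
\begin{enumerate}[i)]
\item the rate $t^{-1/7}$ for all such kernels and all compactly supported data (Theorem~\ref{thm:rate});
\item convergence for all data with finite second moments and finite initial energy if the kernel is Lipschitz or a power kernel, including the range $0<q<1$ (Theorem~\ref{thm:global});
\item the optimal rate $t^{-1/4}$ for exponentially decaying kernels (Theorems~\ref{thm:upper} and~\ref{thm:lower});
\item an error bound for $N$ particles which is uniform in time (Theorem~\ref{thm:particles}).
\end{enumerate}
We know of no earlier global convergence result for general targets for the Laplace kernel or for power kernels with $q<1$.
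The cases that remain open are listed in Remark~\ref{rem:open}.

Some of our tools have predecessors.
Comparison principles for distribution functions are known in dislocation dynamics \cite{IMR,BKM} and for the Dyson flow \cite{BDLL}.
Comparison arguments for minimizing movements appear, e.g., in \cite{Cha,AKY}.
The barrier in Section~\ref{sec:sharp} is the primitive of the dipole solution of the porous medium equation \cite{BZ,Vaz}.

\paragraph{Outline of the paper.}
Section~\ref{sec:mm} recalls quantile functions and minimizing movements.
In Section~\ref{sec:mmd}, we introduce P\'olya kernels and express their MMD by distribution functions.
Section~\ref{sec:barrier} contains the comparison principle, which is applied to prove global convergence in Section~\ref{sec:global}.
The optimal rate for exponentially decaying kernels is derived in Section~\ref{sec:sharp}, and particle flows are treated in Section~\ref{sec:particles}.
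The proofs of four auxiliary statements are given in the appendix.

\section{Minimizing Movements in 1D}\label{sec:mm}
Let $\PP_2(\R)$ be the set of probability measures on $\R$ with finite second moment.
The \emph{cumulative distribution function} (CDF) and the \emph{quantile function} of $\mu\in\PP_2(\R)$ are
\[
R_\mu(x)\coloneqq\mu\big((-\infty,x]\big),\qquad Q_\mu(s)\coloneqq\min\{x\in\R:R_\mu(x)\ge s\},\quad s\in(0,1).
\]
They are related by
\begin{equation}\label{eq:galois}
Q_\mu(s)\le x\quad\Longleftrightarrow\quad s\le R_\mu(x).
\end{equation}
The Wasserstein distance is $W_2(\mu,\nu)=\|Q_\mu-Q_\nu\|_{L_2(0,1)}$, see \cite[Thm.~2.18]{Vil}, and the \emph{Kolmogorov distance} is
\[
\dK(\mu,\nu)\coloneqq\sup_{x\in\R}|R_\mu(x)-R_\nu(x)|.
\]
Note that $R_\mu-R_\nu\in L_1(\R)\cap L_\infty(\R)$.
For fixed $\mu'$, the squared Wasserstein distance is a local and convex functional of $R_\mu$.

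\begin{lemma}\label{lem:W2}
For $\mu,\mu'\in\PP_2(\R)$, we have
\[
\frac12W_2^2(\mu,\mu')=\int_\R\int_{R_{\mu'}(x)}^{R_\mu(x)}\big(Q_{\mu'}(s)-x\big)\d s\d x .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:galois}, the right-hand side is the integral of $|Q_{\mu'}(s)-x|$ over all $(s,x)$ such that $x$ lies between $Q_\mu(s)$ and $Q_{\mu'}(s)$.
Integrating first in $x$ gives $\frac12(Q_\mu(s)-Q_{\mu'}(s))^2$.
\end{proof}

To treat measures and particles together, let $\PP^N$, $N\in\N$, be the set of measures $\frac1N\sum_{i=1}^N\delta_{x_i}$, and put $\PP^\infty\coloneqq\PP_2(\R)$ and $1/\infty\coloneqq0$.
Let $\F\colon\PP_2(\R)\to[0,\infty]$ be lower semicontinuous (lsc) for narrow convergence, and let $\mu_0\in\PP^N$ with $\F(\mu_0)<\infty$.
The \emph{minimizing movement scheme} \cite{JKO} with step size $\tau>0$ is
\begin{equation}\label{eq:jko}
\mu_{n+1}\in\argmin_{\mu\in\PP^N}\Big\{\F(\mu)+\frac1{2\tau}W_2^2(\mu,\mu_n)\Big\}.
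\end{equation}
Minimizers exist because closed $W_2$-balls in $\PP^N$ are narrowly compact and $W_2$ is narrowly lsc.
Comparing $\mu_{n+1}$ with $\mu_n$ gives $\F(\mu_{n+1})\le\F(\mu_n)$ and
\begin{equation}\label{eq:sum}
\sum_{n\ge0}W_2^2(\mu_{n+1},\mu_n)\le2\tau\F(\mu_0).
\end{equation}
Set $\gamma_t^\tau\coloneqq\mu_{\lceil t/\tau\rceil}$.
We use the following standard facts \cite[Prop.~2.2.3, Thm.~11.2.1]{AGS}.

\begin{theorem}\label{thm:AGS}
Every sequence $\tau\downarrow0$ has a subsequence along which $\gamma^\tau_t$ converges narrowly to some $\gamma_t\in\PP^N$ for all $t\ge0$.
If $N=\infty$ and $\F$ is $\lambda$-convex along geodesics for some $\lambda\in\R$, then the limit is the unique Wasserstein gradient flow of $\F$ starting in $\mu_0$.
\end{theorem}

We call any such limit $\gamma$ an \emph{$\F$-flow} if $N=\infty$, and an \emph{$N$-particle flow} otherwise.
All our results hold for every limit.

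\section{MMD Functionals with P\'olya Kernels}\label{sec:mmd}
We call $K(x,y)=k(|x-y|)$ a \emph{P\'olya kernel} if $k\colon(0,\infty)\to\R$ is convex, nonincreasing, not constant, and integrable near zero.
The name refers to P\'olya's criterion for positive definiteness \cite{Pol}.
The repulsive force $g(\rho)\coloneqq-k'(\rho+)$ is nonnegative and nonincreasing.
Hence there is a measure $m\ne0$ on $(0,\infty]$ with
\[
g(\rho)=m\big((\rho,\infty]\big),\qquad\int\min\{r^2,1\}\d m(r)<\infty,
\]
where the second property is the integrability of $k$ near zero.
The total mass $|m|=g(0+)$ is finite if and only if $k$ is Lipschitz.

\begin{example}\label{ex:kernels}
\begin{enumerate}[i)]
\item The distance kernel $k(\rho)=-\rho$ has $m=\delta_\infty$.
\item The Laplace kernel $k(\rho)=e^{-\rho}$ has $\d m=e^{-r}\d r$, and the triangle kernel $k(\rho)=(1-\rho)_+$ has $m=\delta_1$.
\item For $q\in(-1,1)$, the \emph{power kernels} are $k(\rho)=-\rho^q/q$ if $q\neq0$ and $k(\rho)=-\log\rho$ if $q=0$.
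With $\alpha\coloneqq1-q\in(0,2)$, they have $g(\rho)=\rho^{-\alpha}$ and $\d m=\alpha r^{-1-\alpha}\d r$.
\end{enumerate}
\end{example}

For $u\in L_2(\R)$, a bounded function $h$, and $r\in(0,\infty)$, we write $\Delta_ru\coloneqq u(\cdot+r)-u$ and
\[
E_r(u)\coloneqq\int_\R(\Delta_ru)^2\d x,\qquad L_rh\coloneqq2h-h(\cdot+r)-h(\cdot-r).
\]
Further, we set $E_\infty(u)\coloneqq2\int u^2\d x$, $L_\infty h\coloneqq2h$ and $Lh\coloneqq\int L_rh\d m(r)$.
For $\mu,\nu\in\PP_2(\R)$ and $r\in(0,\infty]$, we have
\begin{equation}\label{eq:Er}
E_r(R_\mu-R_\nu)=-\iint\min\{r,|x-y|\}\d(\mu-\nu)(x)\d(\mu-\nu)(y).
\end{equation}
For $r<\infty$, this follows from $r-\min\{r,|x-y|\}=\int1_{(z,z+r]}(x)1_{(z,z+r]}(y)\d z$, and for $r=\infty$ by letting $r\to\infty$.
We define the \emph{MMD functional} by
\begin{equation}\label{eq:F}
\F_\nu(\mu)\coloneqq\frac12\int E_r(R_\mu-R_\nu)\d m(r)\in[0,\infty].
\end{equation}
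Since $k(\rho)-k(1)=\int(\min\{r,1\}-\min\{r,\rho\})\d m(r)$, identity \eqref{eq:Er} and Fubini's theorem give the usual expression
\[
\F_\nu(\mu)=\frac12\iint K\d(\mu-\nu)\d(\mu-\nu)
\]
whenever $K$ is integrable for $(\mu+\nu)\otimes(\mu+\nu)$.
In particular, $\F_\nu$ is finite everywhere if $k(0+)<\infty$.
By Fatou's lemma, $\F_\nu$ is narrowly lsc, so that Theorem~\ref{thm:AGS} applies.
From now on, we always assume that $\mu_0,\nu\in\PP_2(\R)$ and $\F_\nu(\mu_0)<\infty$.

\begin{remark}
The interaction energy $\iint_{s<s'}k(Q_\mu(s')-Q_\mu(s))\d s\d s'$ is convex in $Q_\mu$.
Thus $\F_\nu$ is $\lambda$-convex along geodesics if $\nu$ has finite interaction energy and its potential $\int K(\cdot,y)\d\nu(y)$ is semiconcave.
This holds for the Laplace kernel and \emph{every} target, and for every P\'olya kernel if $\nu$ has a compactly supported $C^2$ density.
In these cases, the $\F_\nu$-flow is the unique Wasserstein gradient flow.
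Formally, its quantile functions solve
\[
\partial_tQ_{\gamma_t}(s)=\big(L(R_{\gamma_t}-R_\nu)\big)\big(Q_{\gamma_t}(s)\big).
\]
For $m=\delta_\infty$, the right-hand side is $2s-2R_\nu(Q_{\gamma_t}(s))$, which is the Cauchy problem of \cite{DSBHS}.
\end{remark}

The next lemma is a variational form of the maximum principle for $L$.

\begin{lemma}\label{lem:trunc}
Let $u\in L_1(\R)\cap L_\infty(\R)$, let $h\ge0$ be bounded and measurable, and put $w\coloneqq(u-h)_+$.
Then, for all $r\in(0,\infty]$,
\[
E_r(u-w)+E_r(w)+2\int w\,L_rh\d x\le E_r(u).
\]
\end{lemma}
\begin{proof}
Note that $0\le w\le|u|$.
For $r<\infty$, we have $\Delta_r(u-h)\,\Delta_rw\ge(\Delta_rw)^2$ pointwise.
Therefore
\[
E_r(u)-E_r(u-w)=2\int\Delta_ru\,\Delta_rw\d x-E_r(w)\ge E_r(w)+2\int\Delta_rh\,\Delta_rw\d x,
\]
and the last integral equals $\int wL_rh\d x$.
For $r=\infty$, equality holds because $u=w+h$ on $\{w>0\}$.
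\end{proof}

\section{Order Preservation and Barriers}\label{sec:barrier}
We start with a structural property of the scheme \eqref{eq:jko} for $\F=\F_\nu$.
Its proof is given in the appendix.

\begin{proposition}[Order preservation]\label{prop:order}
Let $N=\infty$, $\tau>0$ and $\F_\nu(\mu)<\infty$.
Then the step \eqref{eq:jko} starting in $\mu$ has a unique solution $J_\tau\mu$.
If also $\F_\nu(\mu')<\infty$ and $\eps\ge0$, then
\[
R_{\mu}\le R_{\mu'}+\eps\quad\Longrightarrow\quad R_{J_\tau\mu}\le R_{J_\tau\mu'}+\eps .
\]
In particular, $J_\tau$ preserves the order of quantile functions and is nonexpansive for $\dK$.
Since $J_\tau\nu=\nu$, the sequence $\sup(R_{\mu_n}-R_\nu)$ is nonincreasing.
\end{proposition}

To obtain decay, we compare the iterates with functions that move in time.
The following lemma says that an upper bound $B$ for the CDF survives one step if the previous iterate, transported by a lower bound for the velocity of $B$, stays below $B$.

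\begin{lemma}[Comparison for one step]\label{lem:step}
Let $N\in\N\cup\{\infty\}$, and let $\mu$ be a solution of the step \eqref{eq:jko} starting in $\mu'$, where $\F_\nu(\mu')<\infty$.
Let $B\ge R_\nu$ be bounded and right-continuous, with $\min\{B,1\}$ nondecreasing, and with values in $\frac1N\mathbb Z$ if $N<\infty$.
Put $h\coloneqq B-R_\nu$.
Assume that there are $\omega\in L_1(m)$ and a bounded Borel function $V$ such that, for all $x$ with $B(x)<1$,
\begin{enumerate}[\rm a)]
\item $L_rh(x)\ge-\omega(r)$ for all $r$, and $Lh(x)\ge V(x)$;
\item $R_{\mu'}(x-\tau V(x))\le B(x)$.
\end{enumerate}
Then $R_\mu\le B$.
\end{lemma}
\begin{proof}
The function $w\coloneqq(R_\mu-B)_+$ vanishes where $B\ge1$.
Moreover, $R_\mu-w=\min\{R_\mu,B,1\}$ is nondecreasing and lies between $\min\{R_\mu,R_\nu\}$ and $R_\mu$.
So it is the CDF of a measure $\tilde\mu\in\PP^N$.
We apply Lemma~\ref{lem:trunc} to $u=R_\mu-R_\nu$ and integrate with respect to $m$.
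By a), Fubini's theorem applies and gives
\begin{equation}\label{eq:step1}
\F_\nu(\tilde\mu)+\frac12\int E_r(w)\d m(r)+\int Vw\d x\le\F_\nu(\mu).
\end{equation}
If $B(x)<s<R_\mu(x)$, then $s>R_{\mu'}(x-\tau V(x))$ by b), and hence $Q_{\mu'}(s)-x>-\tau V(x)$ by \eqref{eq:galois}.
Thus Lemma~\ref{lem:W2} yields
\begin{equation}\label{eq:step2}
\frac12W_2^2(\mu,\mu')-\frac12W_2^2(\tilde\mu,\mu')=\int_\R\int_{R_\mu(x)-w(x)}^{R_\mu(x)}\big(Q_{\mu'}(s)-x\big)\d s\d x\ge-\tau\int Vw\d x .
\end{equation}
By \eqref{eq:step1} and \eqref{eq:step2}, replacing $\mu$ by $\tilde\mu$ lowers the objective in \eqref{eq:jko} by at least $\frac12\int E_r(w)\d m(r)$.
Since $\mu$ is a minimizer, $E_r(w)=0$ for some $r$.
As $w\in L_2(\R)$ is right-continuous, this forces $w=0$.
\end{proof}

Next, we pass to barriers in continuous time.
Fix $-\infty\le a<b<\infty$ and set
\begin{equation}\label{eq:eta}
\eta\coloneqq2\Big(R_\nu(a)+\frac1N\Big)|m|,
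\end{equation}
with $R_\nu(-\infty)\coloneqq0$ and $0\cdot\infty\coloneqq0$.
We assume $\eta<\infty$.
This number bounds the force caused by the left tail of the target and by the discreteness of the particles.
For a function $f$ on $[0,T]\times(-\infty,b]$, let $\bar f(t,x)\coloneqq f(t,x)$ for $x<b$ and $\bar f(t,x)\coloneqq0$ for $x\ge b$.
A pair $(f,V)$ of bounded Borel functions on $[0,T]\times(-\infty,b]$ is called a \emph{barrier on $[0,T]$} if
\begin{enumerate}[(B1)]
\item $f\ge0$ is nondecreasing in $x$ and has a Lipschitz continuous gradient;
\item $V\le L\bar f-\eta$ for $x<b$;
\item $\partial_tf+V\partial_xf\ge0$;
\item $V\ge0$ on $[0,T]\times[a',b]$ for some $a'<a$, or everywhere if $a=-\infty$.
\end{enumerate}
The target enters these conditions only through $\eta$.
For $N<\infty$, let $\lceil z\rceil_N$ be the smallest multiple of $\frac1N$ that is strictly larger than $z$, and put $\lceil z\rceil_\infty\coloneqq z$.
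This function is nondecreasing and right-continuous.
We write $x\vee a\coloneqq\max\{x,a\}$.

\begin{proposition}[Barrier principle]\label{prop:barrier}
Let $(f,V)$ be a barrier on $[0,T]$ and $\eps\ge1-R_\nu(b)$.
There are constants $C\ge0$ and $\tau_0>0$ such that the following holds for $\tau\le\tau_0$.
If the inequality
\begin{equation}\label{eq:Bn}
R_{\mu_n}\le B_n\coloneqq\big\lceil R_\nu(\cdot\vee a)+\bar f(n\tau,\cdot)+\eps+Cn\tau^2\big\rceil_N
\end{equation}
holds for $n=0$, then it holds for all $n\le T/\tau$.
The constants depend only on $a-a'$, $\sup|V|$ and the Lipschitz constant of $\nabla f$, and $C=0$ if $f$ is constant.
\end{proposition}
\begin{proof}
Assume \eqref{eq:Bn} for some $n$ with $t\coloneqq(n+1)\tau\le T$.
We apply Lemma~\ref{lem:step} to $B_{n+1}$ and $V(t,\cdot)$.
The function $B_{n+1}$ is nondecreasing on $(-\infty,b)$ and at least one on $[b,\infty)$.
So it suffices to check a) and b) for $x<b$.

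We have $B_{n+1}-R_\nu=\bar f(t,\cdot)+c+e$ with a constant $c\ge0$ and a function $0\le e\le R_\nu(a)+\frac1N$.
Here $L_rc\ge0$ and $L_re\ge-2(R_\nu(a)+\frac1N)$.
If $x+r\ge b$, then $L_r\bar f(t,x)\ge f(t,x)\ge0$ by monotonicity.
Otherwise, $L_r\bar f(t,x)$ is bounded below by a constant multiple of $-\min\{r^2,1\}$ due to (B1).
Together with (B2), this proves a).

For b), put $x'\coloneqq x-\tau V(t,x)$ and choose $\tau_0$ with $\tau_0\sup|V|\le a-a'$.
If $x\ge a'$ or $a=-\infty$, then $x'\le x$ by (B4), and otherwise $x'\le a$.
In both cases, $x'<b$ and $R_\nu(x'\vee a)\le R_\nu(x\vee a)$.
By Taylor's formula and (B3),
\[
f(t-\tau,x')\le f(t,x)-\tau(\partial_tf+V\partial_xf)(t,x)+C\tau^2\le f(t,x)+C\tau^2 .
\]
Consequently, $R_{\mu_n}(x')\le B_n(x')\le B_{n+1}(x)$.
\end{proof}

\begin{cor}\label{cor:flow}
Assume \eqref{eq:Bn} for $n=0$.
Then every $\F_\nu$-flow ($N=\infty$) or $N$-particle flow ($N<\infty$) satisfies
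\[
R_{\gamma_t}\le R_\nu(\cdot\vee a)+\bar f(t,\cdot)+\eps+\frac1N\qquad\text{for }t<T.
\]
If $N=\infty$, then in addition $R_{\gamma_t}-R_\nu\le f(T,b)+R_\nu(a)+\eps$ for all $t\ge T$.
\end{cor}
\begin{proof}
We let $\tau\downarrow0$ in \eqref{eq:Bn}, first at the continuity points of $R_{\gamma_t}$, and then use right-continuity.
For $t\ge T$, we take $n=\lfloor T/\tau\rfloor$ and use the last assertion of Proposition~\ref{prop:order} before passing to the limit.
\end{proof}

The reflection $x\mapsto-x$ maps flows to flows and exchanges the suprema of $R_{\gamma_t}-R_\nu$ and $R_\nu-R_{\gamma_t}$.
All assumptions on the data in the upper bounds below are invariant under this reflection.
To estimate $\dK(\gamma_t,\nu)$, it therefore suffices to bound $R_{\gamma_t}-R_\nu$ from above.

\section{Global Convergence of \texorpdfstring{$\F_\nu$}{F}-Flows}\label{sec:global}
Our first barrier works for all P\'olya kernels at once.
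It rests on a cubic profile whose second differences admit the same affine lower bound at every scale.
The proof of the lemma is given in the appendix.

\begin{lemma}[Cubic profile]\label{lem:cubic}
Let $\Phi(\zeta)\coloneqq\zeta_+^2(2-\zeta)$ for $\zeta\le1$.
Put $\Psi\coloneqq\Phi$ on $(-\infty,1)$ and $\Psi\coloneqq0$ on $[1,\infty)$.
Then
\[
L_\rho\Psi(\zeta)\ge\min\{\rho^2,\tfrac12\}\,(6\zeta_+-4)\qquad\text{for all }\zeta<1,\ \rho\in(0,\infty].
\]
\end{lemma}

The strength of the kernel at the length scale $\ell$ is measured by
\[
\sigma(\ell)\coloneqq\int\min\Big\{\frac{r^2}{\ell^2},\frac12\Big\}\d m(r)\in(0,\infty).
\]
The function $\sigma$ is nonincreasing and $\ell^2\sigma(\ell)$ is nondecreasing.
In particular, $\sigma$ is locally Lipschitz.

\begin{proposition}\label{prop:cubic}
Let $a$ be finite, $D\coloneqq b-a$, and $(\beta,\theta)\in\{(0,\frac12),(\frac27,\frac25)\}$.
Define $\lambda(t)$, $\ell\coloneqq4D\lambda$ and $M\coloneqq2\lambda^{-\theta}$ by
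\[
\ell'=(4+\beta)M\sigma(\ell),\qquad\lambda(0)=1,
\]
and set
\[
\zeta\coloneqq1+\frac{x-b}{\ell},\qquad f\coloneqq M\Phi(\zeta),\qquad V\coloneqq M\sigma(\ell)(6\zeta_+-4-\beta).
\]
Then $f(t,b)=M(t)$, $f(0,\cdot)\ge1$ on $[a,b]$, and
\begin{equation}\label{eq:lambda}
\lambda(t)^{3+\theta}\ge1+\frac{7\sigma(4D)}{D}\,t .
\end{equation}
The pair $(f,V)$ is a barrier on $[0,T]$ provided that
\begin{equation}\label{eq:margin}
\eta\le2\beta\,\sigma(4D)\,\lambda(T)^{-2-\theta}.
\end{equation}
\end{proposition}
\begin{proof}
The solution $\lambda$ is increasing, exists for all times, and has a locally Lipschitz derivative.
This gives (B1).
From $\sigma(\ell)\ge\sigma(4D)\lambda^{-2}$, we get
\[
(\lambda^{3+\theta})'\ge\frac{(3+\theta)(4+\beta)}{2D}\sigma(4D)\ge\frac7D\sigma(4D),
\]
which is \eqref{eq:lambda}.
On $[a,b]$, we have $\zeta\ge\frac34$ at $t=0$, and $2\Phi(\frac34)=\frac{45}{32}\ge1$.

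By Lemma~\ref{lem:cubic} with $\rho=r/\ell$, we have $L\bar f\ge M\sigma(\ell)(6\zeta_+-4)$.
Since \eqref{eq:margin} implies $\eta\le\beta M\sigma(\ell)$ on $[0,T]$, we obtain (B2).
Further, $V\ge0$ for $\zeta\ge\frac57$, so that (B4) holds with $a'=a-D/7$.
Condition (B3) is trivial for $\zeta\le0$.
For $\zeta\in[0,1]$, we use $\zeta\Phi'(\zeta)\ge\Phi(\zeta)$ and $\theta=\frac{2-\beta}{4+\beta}$ to compute
\[
\partial_tf+V\partial_xf=M'\Phi+\frac{M\Phi'}{\ell}\big((1-\zeta)\ell'+V\big)=M'\Phi+\frac{M\Phi'}{\ell}\,\theta\zeta\ell'\ge\Big(M'+\theta M\frac{\ell'}{\ell}\Big)\Phi=0 .\qedhere
\]
\end{proof}

For this barrier, \eqref{eq:Bn} holds for $n=0$ with
\begin{equation}\label{eq:eps}
\eps\coloneqq\max\{R_{\mu_0}(a),\,1-R_\nu(b)\}.
\end{equation}
If the data are supported in $(a,b)$ and $N=\infty$, then $\eps=\eta=0$.
Choosing $\beta=0$ and applying Corollary~\ref{cor:flow}, we obtain our first main result.

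\begin{theorem}[Universal rate]\label{thm:rate}
Let $K$ be a P\'olya kernel, and let $\mu_0$ and $\nu$ be supported in an open interval of length $D$.
Then every $\F_\nu$-flow starting in $\mu_0$ satisfies
\[
\dK(\gamma_t,\nu)\le2\Big(1+\frac{7\sigma(4D)}{D}\,t\Big)^{-1/7}\qquad\text{for all }t\ge0.
\]
\end{theorem}

\begin{example}
\begin{enumerate}[i)]
\item For the triangle kernel, the theorem applies even if the initial measure lies entirely outside the range of attraction of the target.
\item For power kernels, $\sigma(\ell)$ is a multiple of $\ell^{q-1}$.
Solving the equation for $\ell$ exactly improves the rate to $t^{-1/(5-2q)}$.
\item If $k$ is bounded, then $E_r(R_\mu-R_\nu)\le4r\,\dK(\mu,\nu)$ gives $\F_\nu(\mu)\le2\,(k(0+)-k(\infty))\,\dK(\mu,\nu)$.
So our upper bounds carry over to the MMD.
\end{enumerate}
\end{example}

We turn to targets with unbounded support.
The left part of the cubic barrier moves outwards and sweeps over the tail of the target.
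For Lipschitz kernels, the force exerted by this tail is controlled by \eqref{eq:eta}.
For power kernels, it may be unbounded, and we use a second profile whose left part does not move.
Again, the proof is given in the appendix.

\begin{lemma}[Power profile]\label{lem:power}
Let $K$ be a power kernel.
For $p\in(0,1)$, define $\Phi_p(y)\coloneqq1+p(1-y)$ on $[0,1]$ and $\Phi_p(y)\coloneqq y^{-p}$ on $[1,\infty)$.
Put $\Psi_p\coloneqq\Phi_p$ on $(0,\infty)$ and $\Psi_p\coloneqq0$ on $(-\infty,0]$.
If $p$ is small enough, depending only on $q$, then $L\Psi_p\ge\frac12$ on $(0,1)$ and $L\Psi_p\ge0$ on $[1,\infty)$.
\end{lemma}

\begin{theorem}[Global convergence]\label{thm:global}
Let $K$ be a P\'olya kernel and $\mu_0,\nu\in\PP_2(\R)$ with $\F_\nu(\mu_0)<\infty$.
Assume one of the following:
\begin{enumerate}[\rm i)]
\item $\nu$ has compact support;
\item $k$ is Lipschitz;
\item $K$ is a power kernel.
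\end{enumerate}
Then every $\F_\nu$-flow starting in $\mu_0$ satisfies $\dK(\gamma_t,\nu)\to0$ as $t\to\infty$.
In case {\rm iii)}, we have $\dK(\gamma_t,\nu)\le C(1+t)^{-\delta}$, where $\delta>0$ depends only on $q$, and $C$ only on $q$ and the second moments of $\mu_0$ and $\nu$.
\end{theorem}
\begin{proof}
For $D\ge1$, let $b\coloneqq D/2$ and
\[
\eps_D\coloneqq(\mu_0+\nu)\big(\{|x|\ge D/2\}\big).
\]
Since the second moments are finite, $\eps_D=o(D^{-2})$ as $D\to\infty$.

i) Take $a=-D/2$ with $D$ so large that $\supp\nu\subset(a,b)$.
Then $\eta=0$.
Proposition~\ref{prop:cubic} with $\beta=0$, \eqref{eq:eps} and Corollary~\ref{cor:flow} give $\limsup_{t\to\infty}\sup(R_{\gamma_t}-R_\nu)\le\eps_D$.
Now let $D\to\infty$.

ii) Take $a=-D/2$ and $\beta=\frac27$.
Fix $\Lambda>1$, and let $T$ be the time at which $\lambda(T)=\Lambda$.
We have $\eta\le2|m|\eps_D=o(D^{-2})$, whereas $\sigma(4D)\ge\sigma(4)D^{-2}$.
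Hence \eqref{eq:margin} holds for large $D$, and Corollary~\ref{cor:flow} yields
\[
R_{\gamma_t}-R_\nu\le2\Lambda^{-2/5}+2\eps_D\qquad\text{for all }t\ge T.
\]
Now let first $D\to\infty$ and then $\Lambda\to\infty$.

iii) Take $a=-\infty$, so that $\eta=0$, and fix $p$ as in Lemma~\ref{lem:power}.
Define $\ell\coloneqq D\lambda$ and $M\coloneqq\lambda^{-p}$ by $\ell'=\frac14M\ell^{-\alpha}$ and $\lambda(0)=1$, that is,
\[
\lambda(t)^{1+p+\alpha}=1+\frac{1+p+\alpha}{4D^{1+\alpha}}\,t .
\]
With $y\coloneqq(b-x)/\ell$, we set $f\coloneqq M\Phi_p(y)$ and $V\coloneqq2\ell'\,1_{\{y<1\}}$.
Then (B1) and (B4) are clear, and (B2) follows from $L\bar f=M\ell^{-\alpha}(L\Psi_p)(y)$ and Lemma~\ref{lem:power}.
For $y\ge1$, the function $f=D^p(b-x)^{-p}$ does not depend on $t$, and $V=0$.
For $y<1$, we compute
\[
\partial_tf+V\partial_xf=\frac{pM}{\ell}\big(V-(1+p)(1-y)\ell'\big)\ge0 .
\]
So $(f,V)$ is a barrier on every interval $[0,T]$.
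Since $f(0,\cdot)\ge1$ on $[-D/2,D/2]$, inequality \eqref{eq:Bn} holds for $n=0$ with $\eps=\eps_D$.
Corollary~\ref{cor:flow} gives
\[
R_{\gamma_t}-R_\nu\le2\Big(\frac{4D^{1+\alpha}}{t}\Big)^{\frac{p}{1+p+\alpha}}+\frac4{D^2}\int x^2\d(\mu_0+\nu).
\]
For $t\ge1$, the choice $D=t^{1/(2+2\alpha)}$ proves the claim.
\end{proof}

\section{Optimal Rate for Exponentially Decaying Kernels}\label{sec:sharp}
In this section, we assume that there are $c_0,C_0>0$ with
\begin{equation}\label{eq:exp}
g(\rho)\le C_0e^{-c_0\rho}\qquad\text{for }\rho\ge1 .
\end{equation}
This covers the Laplace kernel and all compactly supported P\'olya kernels.
On large scales, $L$ then acts like a multiple of $-\partial_x^2$.
Heuristically, the mass far from the target solves a porous medium equation on a half-line and is absorbed at its endpoint.
This suggests the following profile, which is treated in the appendix.

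\begin{lemma}[Dipole profile]\label{lem:dipole}
For $y>0$, let
\[
\Theta(y)\coloneqq(1-y^{3/2})_+^2,\qquad\chi(y)\coloneqq\frac{(1-y^{3/2})_+}{3\sqrt y},
\]
so that $\Theta=\chi|\Theta'|$.
For $y_0\in(0,1)$, put $\Psi\coloneqq\Theta$ on $(y_0,\infty)$ and $\Psi\coloneqq0$ on $(-\infty,y_0]$.
Then, for all $y>y_0$ and $\rho\in(0,\infty)$,
\[
L_\rho\Psi(y)\ge\frac92\rho^2\Big(1_{\{2\rho^2\le\sqrt{y_0}\}}\,\chi(y)-\min\{y,1\}\Big).
\]
\end{lemma}

\begin{theorem}[Upper bound]\label{thm:upper}
Assume \eqref{eq:exp}, and let $\mu_0$ and $\nu$ have compact support.
Then there is $C>0$ such that every $\F_\nu$-flow starting in $\mu_0$ satisfies, for all $t\ge0$,
\[
\dK(\gamma_t,\nu)\le C(1+t)^{-1/4},\qquad\supp\gamma_t\subset\big[-C(1+t)^{1/4},\,C(1+t)^{1/4}\big].
\]
\end{theorem}
\begin{proof}
Let the supports lie in $(a,b)$, put $D\coloneqq b-a$, and note that $\eta=0$.
By \eqref{eq:exp}, we have $m(\{\infty\})=0$, and both $S\coloneqq\int r^2\d m$ and $\int r^3\d m$ are finite.
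Hence there is $A>0$ with
\begin{equation}\label{eq:tail}
\int_{\{2r^2\le D^{1/2}\ell^{3/2}\}}r^2\d m(r)\ge S\,(1-A\ell^{-3/4})\qquad\text{for all }\ell>0 .
\end{equation}
Choose $\ell_0$ so large that $A\ell_0^{-3/4}\le\frac12$, and that $\Theta(y)\ge\frac12$ and $\chi(y)\ge2y$ for $0<y\le3D/\ell_0$.
Define $\ell(t)$ and $M(t)$ by
\[
M=\frac{2\ell_0}{\ell}\exp\Big(\frac{4A}3\big(\ell_0^{-3/4}-\ell^{-3/4}\big)\Big),\qquad\ell'=\frac{9SM}{2\ell^2},\qquad\ell(0)=\ell_0 .
\]
Then $M'/M=-(1-A\ell^{-3/4})\,\ell'/\ell$, and $M\ell$ stays between two positive constants.
Consequently, $\ell$ is comparable to $(1+t)^{1/4}$ and $M$ to $(1+t)^{-1/4}$.
With $y\coloneqq(b+D-x)/\ell\ge D/\ell$, we set
\[
f\coloneqq M\Theta(y),\qquad V\coloneqq\ell'\big((1-A\ell^{-3/4})\chi(y)-\min\{y,1\}\big).
\]
On every interval $[0,T]$, the variable $y$ is bounded away from zero, so that $V$ is bounded and (B1) holds.
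Lemma~\ref{lem:dipole} with $y_0=D/\ell$ and $\rho=r/\ell$, together with \eqref{eq:tail}, gives (B2).
For $x\in[a-D,b]$, we have $y\le3D/\ell_0$, which gives (B4) and $f(0,\cdot)\ge1$ on $[a,b]$.
Finally, (B3) is trivial for $y\ge1$, and for $y<1$ we have
\[
\partial_tf+V\partial_xf=M'\Theta+\frac{M|\Theta'|}{\ell}(y\ell'+V)=\Big(M'+M(1-A\ell^{-3/4})\frac{\ell'}\ell\Big)\Theta=0 .
\]
Corollary~\ref{cor:flow} with $\eps=0$ yields $R_{\gamma_t}\le R_\nu+\bar f(t,\cdot)$.
Since $f\le M$ and $f(t,x)=0$ for $x\le b+D-\ell(t)$, both claims follow by reflection.
\end{proof}

The exponent cannot be improved for any compactly supported target.
The reason is that the escaping mass keeps a positive first moment forever.

\begin{theorem}[Lower bound]\label{thm:lower}
Assume \eqref{eq:exp}, and let $\nu$ have compact support in $[0,\infty)$.
If $D$ is large enough and $\mu_0$ is supported in $[-D,-D/2]$, then there are $c,C>0$ such that every $\F_\nu$-flow starting in $\mu_0$ satisfies, for all $t\ge0$,
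\[
\dK(\gamma_t,\nu)\ge c(1+t)^{-1/4},\qquad c(1+t)^{1/8}\le W_2(\gamma_t,\nu)\le C(1+t)^{1/8}.
\]
\end{theorem}
\begin{proof}
Let $\varphi(x)\coloneqq\int_x^0\min\{|z|,1\}\d z$ for $x<0$ and $\varphi(x)\coloneqq0$ otherwise.
Then $-1\le\varphi'\le0$ and $0\le\varphi''\le1$.
We put
\[
\xi_t\coloneqq1+\frac2{c_0}\log(1+t),\qquad\varphi_t\coloneqq\varphi(\cdot+\xi_t).
\]

1. We first consider one step of the scheme.
Let $t=n\tau$, $Q=Q_{\mu_n}$ and $P=Q_{\mu_{n-1}}$.
For $\kappa>0$, let $\mu^\kappa$ be the measure with quantile function $Q+\kappa\varphi_t'(Q)$.
The map $x\mapsto x+\kappa\varphi_t'(x)$ does not decrease distances.
It moves only points $x<-\xi_t$, and it moves them to the left by at most $\kappa$.
Therefore, in \eqref{eq:Er}, the self-interaction term does not increase, and the mixed terms increase by at most $2\kappa\,1_{\{r>\xi_t\}}R_{\mu_n}(-\xi_t)$.
Hence
\[
\F_\nu(\mu^\kappa)\le\F_\nu(\mu_n)+\kappa\,g(\xi_t)R_{\mu_n}(-\xi_t).
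\]
Using the minimality of $\mu_n$ and letting $\kappa\downarrow0$, we get $\int_0^1\varphi_t'(Q)(Q-P)\d s\ge-\tau g(\xi_t)R_{\mu_n}(-\xi_t)$.
By Taylor's formula and $|\varphi'|\le1$, this implies
\begin{equation}\label{eq:moment}
\begin{aligned}
\int\varphi_t\d\mu_n-\int\varphi_{t-\tau}\d\mu_{n-1}\ge{}&-\tau g(\xi_t)R_{\mu_n}(-\xi_t)-\tfrac12W_2^2(\mu_n,\mu_{n-1})\\
&-(\xi_t-\xi_{t-\tau})R_{\mu_{n-1}}(-\xi_{t-\tau}).
\end{aligned}
\end{equation}

2. In this step, $C$ denotes constants independent of $D$.
For large $D$, the data lie in an open interval of length $2D$, and $R_\nu=0$ on $(-\infty,0)$.
By Propositions~\ref{prop:barrier} and~\ref{prop:cubic} with $\beta=0$, and since $\sigma(8D)\ge\sigma(8)D^{-2}$, we have on bounded time intervals
\[
R_{\mu_n}(-\xi_{n\tau})\le C(1+n\tau/D^3)^{-1/7}+O(\tau).
\]
Moreover, $g(\xi_t)+\xi_t'\le C/(1+t)$.
We sum \eqref{eq:moment} over $n$, use \eqref{eq:sum}, and let $\tau\downarrow0$.
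The integrals of $\varphi_t$ converge, because $\varphi_t$ grows linearly and the second moments stay bounded.
We obtain
\[
\int\varphi_t\d\gamma_t\ge\int\varphi_0\d\mu_0-C\int_0^\infty\frac{(1+s/D^3)^{-1/7}}{1+s}\d s\ge\frac{D-3}2-C\log D\ge\frac D4
\]
for all $t\ge0$, if $D$ is large.

3. We fix such a $D$ and put $p_t\coloneqq\gamma_t((-\infty,0))\le\dK(\gamma_t,\nu)$.
By step~2 and the support bound in Theorem~\ref{thm:upper},
\[
\frac D4\le\int_{\{x<0\}}|x|\d\gamma_t\le C(1+t)^{1/4}p_t,
\]
which is the first claim.
Next, the Cauchy--Schwarz inequality and Theorem~\ref{thm:upper} give
\[
W_2^2(\gamma_t,\nu)\ge\int_{\{x<0\}}x^2\d\gamma_t\ge\frac{D^2}{16p_t}\ge c(1+t)^{1/4}.
\]
Finally, Theorem~\ref{thm:upper} shows that $\|Q_{\gamma_t}-Q_\nu\|_{L_1}=\|R_{\gamma_t}-R_\nu\|_{L_1}\le C$ and $\|Q_{\gamma_t}-Q_\nu\|_{L_\infty}\le C(1+t)^{1/4}$.
Hence $W_2^2(\gamma_t,\nu)\le C(1+t)^{1/4}$.
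\end{proof}

\section{Particle Flows}\label{sec:particles}
In computations, the flow is restricted to $N$ particles.
For the Laplace kernel, the function $x\mapsto\F_\nu(\frac1N\sum_i\delta_{x_i})$ is semiconvex on the cone $\{x_1\le\dots\le x_N\}$.
The $N$-particle flow is then the unique gradient flow of this function on the cone, with respect to the norm $N^{-1/2}\|\cdot\|_2$.
Our barriers apply directly to particle flows, so that no mean-field limit is needed.

\begin{theorem}\label{thm:particles}
Let $K$ be a P\'olya kernel with Lipschitz and strictly decreasing $k$.
Let $\mu_0\in\PP^N$ and $\nu$ be supported in an open interval of length $D$.
Then every $N$-particle flow starting in $\mu_0$ satisfies
\[
\dK(\gamma_t,\nu)\le C\big((1+t)^{-2/17}+N^{-1/6}\big)\qquad\text{for all }t\ge0,
\]
where $C$ depends only on $k$ and $D$.
\end{theorem}
\begin{proof}
Let $(a,b)$ be the interval, so that $\eta=2|m|/N$ and $\eps=0$.
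Since $\dK\le1$, we may assume that $N$ is large in terms of $k$ and $D$.
We use Proposition~\ref{prop:cubic} with $(\beta,\theta)=(\frac27,\frac25)$ and choose $T$ such that equality holds in \eqref{eq:margin}.
Then $\lambda(T)$ is a constant multiple of $N^{5/12}$, and $M(T)$ is a constant multiple of $N^{-1/6}$.
For $t<T$, Corollary~\ref{cor:flow} and \eqref{eq:lambda} give
\[
R_{\gamma_t}-R_\nu\le M(t)+\frac1N\le C(1+t)^{-2/17}+\frac1N .
\]

For later times, put $M_*\coloneqq2M(T)$ and $n_0\coloneqq\lfloor T/\tau\rfloor$.
By \eqref{eq:Bn}, we have $R_{\mu_{n_0}}\le\lceil R_\nu+M_*\rceil_N$ for small $\tau$.
Consider the constant function $f\coloneqq M_*$ and $V\coloneqq-\eta\,1_{\{x<a-D\}}$.
Then $L\bar f\ge0$ for $x<b$, and $L\bar f\ge M_*g(2D)$ on $[a-D,b)$.
Since $g(2D)>0$, the last quantity exceeds $\eta$ for large $N$.
Thus $(f,V)$ is a barrier on every time interval.
Proposition~\ref{prop:barrier}, started in $\mu_{n_0}$, gives $R_{\mu_n}\le R_\nu+M_*+\frac1N$ for all $n\ge n_0$.
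Letting $\tau\downarrow0$ proves the claim for $t\ge T$.
\end{proof}

\begin{remark}\label{rem:open}
The following questions are not settled by our results.
\begin{enumerate}[i)]
\item For kernels that are neither Lipschitz nor power kernels, Theorem~\ref{thm:global} needs a compactly supported target.
\item If $\F_\nu$ is not $\lambda$-convex, we prove convergence for every limit of the scheme \eqref{eq:jko}, but we do not prove that this limit is unique.
\item By Theorems~\ref{thm:rate} and~\ref{thm:lower}, the best exponent valid for all P\'olya kernels and compactly supported data lies in $[\frac17,\frac14]$.
We do not know its value, and we do not claim that the exponents for power kernels and for particles are optimal.
\item The method uses the order of the real line and does not cover dimensions $d\ge2$.
\end{enumerate}
\end{remark}

\appendix
\section{Additional Material}
\subsection{Supplement to Section~\ref{sec:barrier}}
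\begin{proof}[Proof of Proposition~\ref{prop:order}]
As a function of the CDF, $\F_\nu$ is strictly convex on its domain by \eqref{eq:F}, and the transport term is convex by Lemma~\ref{lem:W2}.
This gives uniqueness.

Let $R_1$ and $R_2$ be the CDFs of $J_\tau\mu$ and $J_\tau\mu'$.
Put $u_i\coloneqq R_i-R_\nu$, $z\coloneqq R_1-R_2-\eps$ and $w\coloneqq z_+$.
The functions
\[
R_1-w=\min\{R_1,R_2+\eps\},\qquad R_2+w=\max\{R_2,R_1-\eps\}
\]
are nondecreasing and lie between $\min\{R_1,R_2\}$ and $\max\{R_1,R_2\}$.
So they are CDFs of measures in $\PP_2(\R)$, which we use as competitors for $J_\tau\mu$ and $J_\tau\mu'$.
For $r<\infty$, we have
\[
E_r(u_1-w)+E_r(u_2+w)-E_r(u_1)-E_r(u_2)=2\int(\Delta_rw-\Delta_rz)\Delta_rw\d x\le0,
\]
and for $r=\infty$ the left-hand side equals $-4\eps\int w\d x\le0$.
By Lemma~\ref{lem:W2}, the sum of the two terms $\frac12W_2^2$ changes by
\[
\int_\R\int_{R_2(x)}^{R_2(x)+w(x)}\big(Q_{\mu'}(s)-Q_\mu(s+\eps)\big)\d s\d x .
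\]
This is nonpositive, since $R_\mu\le R_{\mu'}+\eps$ and \eqref{eq:galois} imply $Q_{\mu'}(s)\le Q_\mu(s+\eps)$.
Hence the sum of the two objectives does not increase, so that both competitors are minimizers.
By uniqueness, $w=0$.
\end{proof}

\subsection{Supplement to Section~\ref{sec:global}}
\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Put $\kappa\coloneqq\min\{\rho^2,\frac12\}$.
The function $\Phi$ is nondecreasing, and $0\le\Phi(\zeta)\le\min\{2\zeta_+^2,1\}$.
We distinguish three cases.

\emph{Case 1:} $\zeta\le0$.
Then $L_\rho\Psi(\zeta)\ge-\min\{2\rho^2,1\}=-2\kappa\ge-4\kappa$.

\emph{Case 2:} $\zeta>0$ and $\zeta+\rho\ge1$.
Then $L_\rho\Psi(\zeta)\ge\Phi(\zeta)\ge\zeta^2$.
This suffices for $\zeta\le\frac23$.
For $\zeta>\frac23$, we use $\zeta^2\ge3\zeta-2\ge\kappa(6\zeta-4)$.

\emph{Case 3:} $\zeta>0$ and $\zeta+\rho<1$.
The cubic $P(z)\coloneqq z^2(2-z)$ equals $\Psi$ on $[0,1)$ and is nonnegative on $(-\infty,0]$.
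Thus
\[
L_\rho\Psi(\zeta)\ge L_\rho P(\zeta)=-\rho^2P''(\zeta)=\rho^2(6\zeta-4),
\]
which is the claim for $\rho^2\le\frac12$.
If $\rho^2>\frac12$, then $\zeta<\frac13$ and $L_\rho\Psi(\zeta)\ge\Phi(\zeta)-\Phi(\zeta+\rho)\ge-1\ge3\zeta-2=\kappa(6\zeta-4)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:power}]
Let $y>0$.
For $r\ge y$, we have $L_r\Psi_p(y)=2\Phi_p(y)-\Phi_p(y+r)\ge\Phi_p(y)$.
So these values of $r$ contribute at least $\Phi_p(y)y^{-\alpha}$ to $L\Psi_p(y)$.

Let $y<1$.
Since $\Phi_p$ is continuously differentiable with $0\le\Phi_p''\le2p$ a.e., we have $L_r\Psi_p(y)\ge-2pr^2$ for $r<y$.
Hence $L\Psi_p(y)\ge1-2p\alpha/(2-\alpha)$, which is at least $\frac12$ for small $p$.

Let $y\ge1$.
By convexity, $\Phi_p(z)\le z^{-p}$ for all $z>0$, with equality at $z=y$.
Therefore
\[
L\Psi_p(y)\ge y^{-p-\alpha}\Big(1-\alpha\int_0^1\frac{(1+s)^{-p}+(1-s)^{-p}-2}{s^{1+\alpha}}\d s\Big).
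\]
For $p\le\frac12$, the integrand is bounded by a constant multiple of $s^{1-\alpha}(1-s)^{-1/2}$.
By dominated convergence, the integral tends to zero as $p\downarrow0$.
\end{proof}

\subsection{Supplement to Section~\ref{sec:sharp}}
\begin{proof}[Proof of Lemma~\ref{lem:dipole}]
Again, we distinguish three cases.

\emph{Case 1:} $y\ge1$.
Since $\Theta(z)\le\frac94(1-z)_+^2$, we have $L_\rho\Psi(y)=-\Psi(y-\rho)\ge-\frac94\rho^2$.

\emph{Case 2:} $y<1$ and $\rho<y-y_0$.
The function $P(z)\coloneqq(1-z^{3/2})^2$ dominates $\Theta$ on $(0,\infty)$ and equals $\Theta$ at $y$.
Its second derivative $P''(z)=6z-\frac32z^{-1/2}$ is concave.
Hence
\[
L_\rho\Psi(y)\ge L_\rho P(y)\ge-\rho^2P''(y)=\tfrac92\rho^2\big(\chi(y)-y\big).
\]

\emph{Case 3:} $y<1$ and $\rho\ge y-y_0$.
Then $L_\rho\Psi(y)=2\Theta(y)-\Theta(y+\rho)\ge\Theta(y)\ge0$.
This suffices unless $2\rho^2\le\sqrt{y_0}$ and $\chi(y)>y$.
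The latter inequality means $y^{3/2}<\frac14$, so that
\[
|\Theta'(y)|=3\sqrt y\,(1-y^{3/2})\ge\tfrac94\sqrt{y_0}\ge\tfrac92\rho^2 .
\]
Therefore $\Theta(y)=|\Theta'(y)|\chi(y)\ge\frac92\rho^2\chi(y)$.
\end{proof}

\end{document}
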